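\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Short Proofs of the Quantile CLTs for Time Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the CLTs of Kuelbs and Zinn for the empirical quantiles of $n$ independent copies of a process, uniformly in time and in the quantile level. The passage from the empirical process to the quantile process is made by evaluating the empirical distribution function at two points. The empirical CLT needed for Gaussian processes, martingales, independent increment processes and compound Poisson processes is proved directly from one oscillation bound. The same estimate, with scaling, handles symmetric stable processes and fractional Brownian motions started at zero.
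\end{abstract}

\section{Introduction}\label{intro}

Let $X=\{X(t)\colon t\in E\}$ be a real valued process on a probability space $(S,\mathcal S,P)$, and let $X_j=X(\cdot,\omega_j)$, $j\ge1$, be the independent copies given by the coordinates $\omega_j$ of the product space. Write $\mathcal C$ for the class of events $C_{t,x}=\{X(t)\le x\}$, $t\in E$, $x\in\R$, and put
\[
F(t,x)=P(C_{t,x}),\qquad F_n(t,x)=\frac1n\sum_{j=1}^n\ind_{\{X_j(t)\le x\}},\qquad \nu_n=\sqrt n\,(F_n-F).
\]
Throughout, $I$ is a closed subinterval of $(0,1)$. The quantiles and their empirical versions are
\[
\tau_\alpha(t)=\inf\{x\colon F(t,x)\ge\alpha\},\qquad \tau^n_\alpha(t)=\inf\{x\colon F_n(t,x)\ge\alpha\},
\]
and the object of study is the quantile process
\[
W_n(t,\alpha)=\sqrt n\,\bigl(\tau^n_\alpha(t)-\tau_\alpha(t)\bigr),\qquad (t,\alpha)\in E\times I .
\]

We write $\Rightarrow$ for convergence in law to a tight limit in a space $\ell_\infty(U)$ with the supremum norm $\|\cdot\|$. As in \cite{vw}, this and convergence in probability are defined through the outer expectation $\E^*$ and outer probability $P^*$. The \emph{empirical CLT over $\mathcal C$} is the statement that $\nu_n\Rightarrow G$ in $\ell_\infty(E\times\R)$, where $G$ is centered Gaussian with
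\[
\E\, G(s,x)G(t,y)=P(C_{s,x}\cap C_{t,y})-F(s,x)F(t,y).
\]

Swanson \cite{swanson} proved a functional CLT for the median of independent Brownian motions. Kuelbs and Zinn \cite{kz} obtained CLTs for $W_n$ that are uniform in both $t$ and $\alpha$. In the numbering of their 2011 preprint, which we follow, the main result comes in three parts. Their Theorem 2 and Corollary 1 deduce the quantile CLT from the empirical CLT. Their Theorem 3 establishes it for several classes of processes, after an independent variable with a smooth law has been added. Their Theorem 5 treats symmetric stable processes started at zero, for which the empirical CLT fails; see also \cite{kz2}.

The first part is proved in \cite{kz} with an almost sure representation by perfect maps, an extension of Vervaat's lemma \cite{vervaat}, and separate arguments for the consistency of $\tau_\alpha^n$ and the boundedness of $W_n$. The second rests on the empirical CLT of Kuelbs, Kurtz and Zinn \cite{kkz}, and through it on Talagrand's characterization of continuous Gaussian processes and on the CLT of \cite{agoz}. The third uses moment bounds for $W_n$, obtained from the Hoffmann-J\o rgensen inequality, unimodality, and tail bounds for stable suprema. For fractional Brownian motion Kevei and Mason \cite{km1,km2} found another route, by bracketing and strong approximation, which also gives almost sure rates.

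We prove all three parts by more elementary means. Section \ref{ghosh} guesses the position of the empirical quantile and checks the guess at two points. This is a uniform version of Ghosh's proof \cite{ghosh} of the Bahadur representation \cite{bahadur}, and it needs no preliminary information about $\tau_\alpha^n$. In Section \ref{empirical} we observe that in each example $\mathcal C$ can be approximated to accuracy $\epsilon$ by a number of events that is polynomial in $1/\epsilon$, so that a telescoping sum proves the empirical CLT. Section \ref{applications} combines these two results. In Section \ref{zero} we cut time at a point depending on $n$, which makes moments of $W_n$ unnecessary. The individual devices are known, and are credited where they appear. Our contribution is to show that they suffice. No result of \cite{kkz,kz,kz2} and no general Donsker theorem is used.

From the theory of weak convergence we need the continuous mapping theorem, Slutsky's lemma, and the following two criteria. Write $\osc(z;V)=\sup_{u,v\in V}|z(u)-z(v)|$, and let $\xi_n$ be processes with bounded paths on $U$.
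\begin{itemize}
\item[(A)] \cite[Theorems 1.5.4 and 1.5.6]{vw} Suppose the finite dimensional laws of $\xi_n$ converge. Then $\xi_n$ converges in law to a tight limit if and only if for each $\epsilon>0$ there is a finite partition $\{U_i\}$ of $U$ with $\limsup_nP^*(\max_i\osc(\xi_n;U_i)>\epsilon)\le\epsilon$.
\item[(B)] \cite[Example 1.5.10]{vw} If $\xi_n\Rightarrow\xi$ and $\xi$ is Gaussian with $L_2$ distance $\rho$, then for each $\epsilon>0$,
\[
\lim_{\delta\downarrow0}\limsup_nP^*\Bigl(\sup_{\rho(u,v)\le\delta}|\xi_n(u)-\xi_n(v)|>\epsilon\Bigr)=0.
\]
\end{itemize}

\section{Ghosh's Approach}\label{ghosh}

In this section $E$ is an arbitrary set. The only property of empirical quantiles we use is
\begin{equation}\label{switch}
\tau^n_\alpha(t)\le x\quad\Longleftrightarrow\quad F_n(t,x)\ge\alpha .
\end{equation}

\begin{thm}\label{transfer}
Suppose the empirical CLT holds over $\mathcal C$, and the $F(t,\cdot)$ have densities $f(t,\cdot)$ such that
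\begin{equation}\label{equi}
w(\delta):=\sup_{t\in E}\,\sup_{|x-y|\le\delta}|f(t,x)-f(t,y)|\to0\quad\text{as }\delta\downarrow0
\end{equation}
and
\begin{equation}\label{lower}
c:=\inf_{t\in E,\ \alpha\in I}f(t,\tau_\alpha(t))>0 .
\end{equation}
Then
\begin{equation}\label{bahadur}
\sup_{t\in E,\ \alpha\in I}\bigl|f(t,\tau_\alpha(t))W_n(t,\alpha)+\nu_n(t,\tau_\alpha(t))\bigr|\to0
\end{equation}
in probability, and in $\ell_\infty(E\times I)$ we have
\begin{equation}\label{clts}
f(t,\tau_\alpha(t))W_n(t,\alpha)\Rightarrow G(t,\tau_\alpha(t)),\qquad
W_n(t,\alpha)\Rightarrow\frac{G(t,\tau_\alpha(t))}{f(t,\tau_\alpha(t))}.
\end{equation}
\end{thm}

\begin{proof}
Fix $\epsilon>0$. Given $(t,\alpha)$, write $\tau=\tau_\alpha(t)$ and consider the two random points
\[
x_\pm=\tau+\frac{-\nu_n(t,\tau)\pm\epsilon}{\sqrt n\,f(t,\tau)} .
\]
Both are within $r_n=(\|\nu_n\|+\epsilon)/(c\sqrt n)$ of $\tau$, and $\sqrt n\,r_n$ is bounded in probability by the empirical CLT. Since $F(t,\tau)=\alpha$, integrating the density from $\tau$ to $x_\pm$ gives
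\begin{equation}\label{taylor}
\sqrt n\,\bigl(F(t,x_\pm)-\alpha\bigr)=-\nu_n(t,\tau)\pm\epsilon+e_\pm,\qquad |e_\pm|\le\sqrt n\,r_nw(r_n).
\end{equation}
Adding $\nu_n(t,x_\pm)$ to both sides,
\begin{equation}\label{key}
\sqrt n\,\bigl(F_n(t,x_\pm)-\alpha\bigr)=\pm\epsilon+e_\pm+\bigl[\nu_n(t,x_\pm)-\nu_n(t,\tau)\bigr].
\end{equation}

The last two terms tend to zero in probability, uniformly in $(t,\alpha)$. For $e_\pm$ this follows from (\ref{equi}). For the bracket it follows from (B), because the $L_2$ distance of $G$ satisfies $\rho^2((t,x_\pm),(t,\tau))\le|F(t,x_\pm)-\alpha|$, and this tends to zero uniformly in probability by (\ref{taylor}).

Hence, outside a set whose outer probability tends to zero, $F_n(t,x_-)<\alpha<F_n(t,x_+)$ for every $(t,\alpha)$. By (\ref{switch}) we then have $x_-<\tau^n_\alpha(t)\le x_+$, so the supremum in (\ref{bahadur}) is at most $\epsilon$. This proves (\ref{bahadur}).

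The maps that send $z$ to $-z(t,\tau_\alpha(t))$ and to $-z(t,\tau_\alpha(t))/f(t,\tau_\alpha(t))$ are bounded linear maps from $\ell_\infty(E\times\R)$ to $\ell_\infty(E\times I)$. So (\ref{clts}) follows from (\ref{lower}), (\ref{bahadur}), the continuous mapping theorem, Slutsky's lemma and the symmetry of $G$.
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 2 and Corollary 1]{kz} imply ours. They ask in addition that $F(t,\cdot)$ be strictly increasing and that (\ref{lower}) hold in a neighborhood of the quantiles. Theorem 2 there is phrased on an auxiliary space, with measure preserving maps $g_n$ for which $\|\nu_n\circ g_n-G\circ g_0\|\to0$ outer almost surely. It asserts (\ref{bahadur}) with $W_n\circ g_n$ and $G\circ g_0$ in place of $W_n$ and $\nu_n$. This form follows from ours by the triangle inequality, since taking preimages under $g_n$ does not increase outer probability.
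\end{rem}

\begin{rem}
For general $E$ the path $W_n$ might be unbounded. By (\ref{bahadur}) the outer probability of this tends to zero, and in (\ref{clts}) such a path may be replaced by zero. In the applications below $W_n$ is always bounded.
\end{rem}

\section{A Direct Proof of the Empirical CLT over $\mathcal C$}\label{empirical}

From now on $E\subseteq[0,T]^d$, and a cube is a product of $d$ closed intervals of equal length. We consider two conditions, with constants $K,\beta,p>0$ and $0<b\le1$. The first is that for every cube $Q$, of side $h$ say,
\begin{equation}\label{osc}
P^*\bigl(\osc(X;E\cap Q)>\eta\bigr)\le Kh^\beta\eta^{-p},\qquad 0<\eta\le1 .
\end{equation}
The second is
\begin{equation}\label{holder}
F(t,x+\eta)-F(t,x)\le K\eta^b,\qquad t\in E,\ x\in\R,\ \eta>0 .
\end{equation}

\subsection{A CLT under the oscillation condition}

For bounded measurable $\varphi$ on $S$ put $\nu_n(\varphi)=n^{-1/2}\sum_{j\le n}(\varphi(\omega_j)-\E\varphi)$. We identify events with their indicators, so that $\nu_n(t,x)=\nu_n(C_{t,x})$. The following is a weak form of the usual maximal inequality of Bernstein type.

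\begin{lem}\label{max}
Let $\varphi_1,\dots,\varphi_N$ satisfy $|\varphi_i|\le1$ and $\E\varphi_i^2\le\sigma^2$, where $\sigma\ge n^{-1/2}$. Then
\[
\E\max_{i\le N}|\nu_n(\varphi_i)|\le\sigma\log(2eN).
\]
\end{lem}

\begin{proof}
Let $\lambda=\pm1/(\sigma\sqrt n)$, so that $|\lambda|\le1$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have $\E e^{\lambda\varphi_i}\le\exp(\lambda\E\varphi_i+1/n)$. By independence, $\E\exp(\pm\nu_n(\varphi_i)/\sigma)\le e$. Thus $\E\exp(\max_i|\nu_n(\varphi_i)|/\sigma)\le2eN$, and Jensen's inequality finishes the proof.
\end{proof}

\begin{prop}\label{empclt}
If (\ref{osc}) and (\ref{holder}) hold, then so does the empirical CLT over $\mathcal C$. Moreover, $\sup_n\E^*\|\nu_n\|$ is bounded by a constant depending only on $K,\beta,p,b,d,T$.
\end{prop}

\begin{proof}
The constants implied by $\lesssim$ depend only on these six numbers. For $k\ge0$ put $\eta=2^{-k/b}$ and $h=\eta^{(1+p)/\beta}$, and cover $E$ by at most $(1+T/h)^d$ cubes of side h, each meeting $E$. For each cube $Q$ fix a point $s\in E\cap Q$ and levels
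\[
-\infty=x_0<x_1<\dots<x_{2^k}=\infty,\qquad F(s,x_i)=i2^{-k}.
\]
By (\ref{osc}) there is an event $B_Q$ with $P(B_Q)\le K\eta$ off which $\osc(X;E\cap Q)\le\eta$. Given $z=(t,x)$, choose $Q\ni t$ and $i$ with $x_i\le x<x_{i+1}$, and set
\[
A_k(z)=\{X(s)\le x_i\},\qquad D_k(z)=B_Q\cup\{x_i-\eta<X(s)\le x_{i+1}+\eta\}.
\]
Off $D_k(z)$, either $X(s)\le x_i-\eta$ and both $C_z$ and $A_k(z)$ occur, or $X(s)>x_{i+1}+\eta$ and neither occurs. With (\ref{holder}) this gives
\begin{equation}\label{approx}
C_z\,\triangle\,A_k(z)\subseteq D_k(z),\qquad P(D_k(z))\le(1+3K)2^{-k}.
\end{equation}
The number $N_k$ of distinct pairs $(A_k(z),D_k(z))$ is at most $2^k(1+T/h)^d$, so $\log N_k\lesssim k+1$.

Now let $2^m\le n<2^{m+1}$ and $k\le m$. The inclusion in (\ref{approx}) gives
\[
|\nu_n(z)-\nu_n(A_m(z))|\le\nu_n(D_m(z))+2\sqrt n\,P(D_m(z)),
\]
and the last term is $\lesssim2^{-m/2}$. Therefore
\[
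|\nu_n(z)-\nu_n(A_k(z))|\lesssim\sum_{j=k}^{m-1}\bigl|\nu_n(\ind_{A_{j+1}(z)}-\ind_{A_j(z)})\bigr|+|\nu_n(D_m(z))|+2^{-m/2}.
\]
As $z$ varies, the $j$th summand involves at most $N_jN_{j+1}$ functions, each vanishing off the corresponding set $D_j(z)\cup D_{j+1}(z)$. There are at most $N_m$ sets $D_m(z)$. So Lemma \ref{max}, with $\sigma^2=2(1+3K)2^{-j}$ for $k\le j\le m$, yields
\begin{equation}\label{chain}
\E^*\sup_z|\nu_n(z)-\nu_n(A_k(z))|\lesssim\sum_{j\ge k}(j+1)2^{-j/2},\qquad n\ge2^k .
\end{equation}

Since $A_0(z)=\emptyset$, the case $k=0$ is the bound on $\E^*\|\nu_n\|$. For the CLT, partition $E\times\R$ according to the value of $A_k(z)$. By (\ref{chain}) and Markov's inequality, this partition meets the requirement in (A) when $k$ is large. The finite dimensional laws converge by the multivariate CLT.
\end{proof}

\begin{rem}
The second half of the proof is the easy, polynomial case of the bracketing CLT of Dudley \cite{dudley} and Ossiander \cite{ossiander}; compare \cite{ap}. Cutting time into cells and then cutting each cell at quantiles is also done in \cite{kkz}, under more general hypotheses. Bracketing bounds for fractional Brownian motion are in \cite{km1}.
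\end{rem}

\subsection{Processes satisfying the oscillation condition}

\begin{prop}\label{examples}
Each of the following processes $Y$ satisfies (\ref{osc}).
\begin{enumerate}
\item[(i)] $E\subseteq[0,T]^d$ is compact, and $Y$ is centered Gaussian and sample continuous, with $\|Y(t)-Y(s)\|_{L_2}\le C|t-s|^\gamma$ for some $\gamma>0$.
\item[(ii)] $E=[0,T]$, $Y$ has cadlag paths, and $\E|Y(t)-Y(s)|^p\le C|t-s|^\beta$ for some $p,\beta>0$. In addition, either $Y$ is a martingale and $p=1$, or $Y$ has independent increments.
\item[(iii)] $E=[0,T]$ and $Y$ is a compound Poisson process of rate $\lambda<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $N(u)$ be the least number of sets, each of diameter at most $u$ in the $L_2$ distance of $Y$, that cover $E\cap Q$. Dudley's entropy bound \cite[Corollary 2.2.8]{vw} says that $\E\osc(Y;E\cap Q)$ is at most an absolute constant times $\int_0^\infty\sqrt{\log N(u)}\,du$. Subdividing $Q$ gives $N(u)\le\lceil C'hu^{-1/\gamma}\rceil^d$, so the integral is at most $C''h^\gamma$. Markov's inequality now gives (\ref{osc}).

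(ii) Write $E\cap Q=[s,v]$ and $M(t)=Y(t)-Y(s)$ for $t\in[s,v]$. Then $\osc(Y;[s,v])\le2\sup_t|M(t)|$. For a martingale, Doob's inequality gives
\[
P\bigl(\sup_t|M(t)|>\eta/2\bigr)\le2\eta^{-1}\E|M(v)|\le2Ch^\beta\eta^{-1}.
\]
For partial sums $S_k$ of independent variables, Etemadi's inequality \cite[Theorem 22.5]{billingsley} states that $P(\max_k|S_k|\ge3u)\le3\max_kP(|S_k|\ge u)$. When $Y$ has independent increments we apply it along the dyadic partitions of $[s,v]$ and use right continuity to get
\[
P\bigl(\sup_t|M(t)|>\eta/2\bigr)\le3\sup_tP\bigl(|M(t)|\ge\eta/6\bigr)\le3\cdot6^pCh^\beta\eta^{-p}.
\]

(iii) The probability of a jump in an interval of length $h$ is at most $\lambda h$.
\end{proof}

\begin{cor}\label{smoothed}
Let $X(t)=Y(t)+Z$, where $Y$ is as in Proposition \ref{examples} and $Z$ is independent of $Y$, with density $g\in L_q(\R)$ for some $1<q\le\infty$. Then the empirical CLT holds over $\mathcal C$.
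\end{cor}

\begin{proof}
Adding $Z$ does not change oscillations, so $X$ satisfies (\ref{osc}). Conditioning on $Y(t)$ and using H\"older's inequality gives $F(t,x+\eta)-F(t,x)\le\|g\|_{L_q}\eta^{1-1/q}$. Thus Proposition \ref{empclt} applies.
\end{proof}

\section{Quantile process CLTs for smoothed inputs}\label{applications}

The next result contains \cite[Theorem 3]{kz}.

\begin{thm}\label{main}
Let $X(t)=Y(t)+Z$, where $Y$ satisfies (i), (ii) or (iii) of Proposition \ref{examples}, and $Z$ is independent of $Y$ with a strictly positive, bounded, uniformly continuous density $g$. Then (\ref{bahadur}) and both CLTs in (\ref{clts}) hold.
\end{thm}

\begin{proof}
By Corollary \ref{smoothed} and Theorem \ref{transfer}, we need only check (\ref{equi}) and (\ref{lower}). The densities $f(t,x)=\E g(x-Y(t))$ inherit the modulus of continuity of $g$, which gives (\ref{equi}).

Choose $0<\kappa\le1/2$ with $I\subseteq[\kappa,1-\kappa]$. The paths of $Y$ are bounded, so $P(\sup_t|Y(t)|+|Z|>a)<\kappa$ for some $a$. Then $|\tau_\alpha(t)|\le a$ on $E\times I$, and
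\[
f(t,\tau_\alpha(t))\ge P(|Y(t)|\le a)\min_{|u|\le2a}g(u)\ge\tfrac12\min_{|u|\le2a}g(u)>0 .\qedhere
\]
\end{proof}

\section{Quantile process CLTs for stable and Gaussian inputs started at zero}\label{zero}

In this section $X=\{X(t)\colon t\ge0\}$ satisfies the following assumptions.
\begin{itemize}
\item[(S)] The paths are cadlag, $X(0)=0$, and (\ref{osc}) holds with $E=[0,T]$. For some $H>0$ and every $a>0$, the processes $X(a\,\cdot)$ and $a^HX(\cdot)$ have the same law. The density $f(1,\cdot)$ of $X(1)$ exists and is strictly positive, bounded and uniformly continuous.
\end{itemize}
Scaling gives, for $t>0$,
\begin{equation}\label{scaling}
\tau_\alpha(t)=t^H\tau_\alpha(1),\qquad f(t,x)=t^{-H}f(1,t^{-H}x).
\end{equation}
Hence (\ref{equi}), (\ref{lower}) and (\ref{holder}) hold on $[\delta,T]$ whenever $0<\delta<T$. By Proposition \ref{empclt} and Theorem \ref{transfer},
\begin{equation}\label{away}
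W_n(t,\alpha)\Rightarrow\frac{G(t,\tau_\alpha(t))}{f(t,\tau_\alpha(t))}\quad\text{in }\ell_\infty([\delta,T]\times I).
\end{equation}
It remains to show that $W_n$ is small near $t=0$. The sum over dyadic blocks below is the one used in \cite[Lemma 5]{kz}, but we apply it to $\nu_n$ instead of $W_n$. Inverting a weighted bound for $\nu_n$ beyond a cutoff that depends on $n$ is done for fractional Brownian motion in \cite{km2}.

\begin{lem}\label{small}
Under (S), for every $\epsilon>0$,
\[
\lim_{\delta\downarrow0}\limsup_nP^*\Bigl(\sup_{t\le\delta,\ \alpha\in I}|W_n(t,\alpha)|>\epsilon\Bigr)=0 .
\]
\end{lem}

\begin{proof}
Choose $\kappa>0$ with $I\subseteq[2\kappa,1-2\kappa]$, and put $t_n=n^{-1/H}$.

First let $t\le t_n$. Choose $a$ so that $q:=P(\sup_{s\le1}|X(s)|>a)<\kappa$. By scaling, $q$ is also the probability that $X$ leaves $[-a/n,a/n]$ during $[0,t_n]$. By Chebyshev's inequality, with probability tending to one, fewer than $\kappa n$ of the paths $X_1,\dots,X_n$ do so. In that case both $F(t,\cdot)$ and $F_n(t,\cdot)$ put mass less than $\kappa$ outside $[-a/n,a/n]$. This interval therefore contains $\tau_\alpha(t)$ and $\tau^n_\alpha(t)$, and
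\begin{equation}\label{early}
|W_n(t,\alpha)|\le2a/\sqrt n,\qquad t\le t_n,\ \alpha\in I .
\end{equation}

For the remaining times put
\[
M_n(t)=\sup_x|\nu_n(t,x)|,\qquad R_n=\sup_{0<t\le T}t^{H/4}M_n(t).
\]
The processes $\{2^{jH}X(2^{-j}t)\colon T/2\le t\le T\}$, $j\ge0$, are cadlag and have a common law, so they satisfy (\ref{osc}) and (\ref{holder}) with the same constants. The norm of the empirical process of the $j$th one is the supremum of $M_n$ over $[2^{-j-1}T,2^{-j}T]$. Proposition \ref{empclt} therefore gives
\begin{equation}\label{weighted}
\sup_n\E^*R_n\le C\sum_{j\ge0}(2^{-j}T)^{H/4}<\infty .
\end{equation}
In particular $P^*(R_n>\kappa n^{1/4})\to0$.

Suppose that $R_n\le\kappa n^{1/4}$ and $t_n\le t\le T$. Then $u:=M_n(t)/\sqrt n\le n^{-1/4}R_n\le\kappa$. Since $F(t,\tau_\alpha^n(t))\ge\alpha-u$ and $F_n(t,\tau_{\alpha+u}(t))\ge\alpha$, we have
\[
\tau_{\alpha-u}(t)\le\tau^n_\alpha(t)\le\tau_{\alpha+u}(t).
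\]
The function $\alpha\mapsto\tau_\alpha(1)$ has a finite Lipschitz constant $L$ on $[\kappa,1-\kappa]$, because $f(1,\cdot)$ is continuous and positive. So by (\ref{scaling}),
\begin{equation}\label{late}
|W_n(t,\alpha)|\le Lt^HM_n(t)\le Lt^{3H/4}R_n,\qquad t_n\le t\le T,\ \alpha\in I .
\end{equation}
By (\ref{early}), (\ref{late}) and Markov's inequality, the $\limsup$ in the lemma is at most $L\delta^{3H/4}\epsilon^{-1}\sup_n\E^*R_n$. This tends to zero with $\delta$ by (\ref{weighted}).
\end{proof}

The last theorem contains \cite[Theorem 5]{kz}, together with its analogue for fractional Brownian motion.

\begin{thm}\label{fromzero}
Under (S), $W_n\Rightarrow W$ in $\ell_\infty([0,T]\times I)$. Here $W$ is centered Gaussian, $W(0,\alpha)=0$, and for $s,t>0$,
\[
\E\,W(s,\alpha')W(t,\alpha)=\frac{P\bigl(X(s)\le\tau_{\alpha'}(s),\,X(t)\le\tau_\alpha(t)\bigr)-\alpha\alpha'}{f(s,\tau_{\alpha'}(s))\,f(t,\tau_\alpha(t))}.
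\]
In particular this holds for the following processes started at zero: the nondegenerate symmetric $r$-stable processes, $0<r\le2$, with stationary independent increments and cadlag paths, and the sample continuous fractional Brownian motions.
\end{thm}

\begin{proof}
The finite dimensional laws converge to those of $W$, by (\ref{away}) and because $W_n(0,\alpha)=0$. Given $\epsilon>0$, use Lemma \ref{small} to choose $\delta$ with
\[
\limsup_nP^*\bigl(\osc(W_n;[0,\delta)\times I)>\epsilon\bigr)\le\epsilon/2 .
\]
By (\ref{away}) there is a partition of $[\delta,T]\times I$ that satisfies the requirement in (A) with $\epsilon/2$. Adding the cell $[0,\delta)\times I$ and applying (A) again gives $W_n\Rightarrow W$.

Fractional Brownian motion of index $H$ satisfies (S) by Proposition \ref{examples}(i). For the stable process $H=1/r$, and for $0<p<r$,
\[
\E|X(t)-X(s)|^p=|t-s|^{p/r}\,\E|X(1)|^p<\infty .
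\]
So Proposition \ref{examples}(ii) gives (\ref{osc}). The characteristic function of $X(1)$ is integrable, so its density is bounded and uniformly continuous. The density is strictly positive because a symmetric stable law is a scale mixture of centered normal laws \cite[Section VI.2]{feller}. Thus (S) holds in this case too.
\end{proof}

\begin{rem}
For fixed $\alpha$, $\tau_\alpha^n(t)$ is an order statistic of $X_1(t),\dots,X_n(t)$, so $W_n(\cdot,\alpha)$ is continuous when $X$ is. Since $C[0,T]$ is closed in $\ell_\infty([0,T])$, the convergence then takes place in $C[0,T]$. For Brownian motion and $\alpha=1/2$ this is the CLT of \cite{swanson}.
\end{rem}

\end{document}
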